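\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Complete analysis of hyper-entangled two-photon states\\
by a fixed multiport interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sixteen Bell states of two photons entangled in polarization
and momentum can be told apart from a single copy, with arbitrarily small error,
by a fixed cascade of balanced beam splitters and on/off detectors. No
feed-forward is used. The only resource is an ancillary state, independent of
the pair, which enters the remaining ports. With a suitable ancilla, such a
cascade approximates any measurement on a finite-dimensional space of optical
states. This is an existence result, and the ancilla is very large. We also give
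an explicit ancilla of moderate size which identifies the sixteen states without
error, with probability approaching $1/2$.
\end{abstract}

\section{Introduction}

Teleportation, dense coding and entanglement swapping all rest on a measurement
in a basis of entangled states. A photon pair carries more information when it
is hyper-entangled, that is, entangled in several degrees of freedom. With $\nu$
two-valued degrees of freedom each photon has $d=2^\nu$ modes, labelled by bit
strings $x$, and the products of Bell states form the basis
\begin{equation}
\ket{\Xi_{uv}}=\frac{1}{\sqrt d}\sum_{x}(-1)^{v\cdot x}\,
\ket{x}_1\ket{x\oplus u}_2,\qquad u,v\in\mathbb Z_2^\nu ,
\label{bell}
\end{equation}
where $\oplus$ is the bitwise sum. Cinelli, Barbieri, De Martini and Mataloni
\cite{source} generated such states in polarization and momentum ($d=4$) and
tested them by multimode Hong-Ou-Mandel (HOM) interference. Their coincidence
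law, $N_C=\frac12(1-\cos\phi\cos\theta)$, where $\theta$ and $\phi$ are the
phases in the two degrees of freedom, gives the exchange symmetry of the state.
This is one of the four bits in $(u,v)$.

Reading all four is difficult with linear optics. A perfect analyzer does not
exist \cite{nogo}. Without additional photons the sixteen states can be sorted
into at most seven classes \cite{wei}, and no single state is ever identified
unambiguously \cite{cals}. Further entanglement carried by the same two photons
removes the obstacle \cite{kw}, but it must be in a known state of Schmidt rank
at least $d$ \cite{laha}, so the enlarged basis is again not fully analyzed.
With ancillary photons and \emph{feed-forward}, where the optics is reset after
intermediate detections, any measurement can be approached
\cite{klm,dusek,povm}.

Much less is known for a fixed interferometer. Grice \cite{grice} approached
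unit efficiency for the four states with $d=2$. Chabaud \emph{et al.}
\cite{chabaud} used a cascade of beam splitters, programmed by copies of a
state, to perform the yes/no test for that state. These two works are the
closest to ours. For even $d>2$, the best reported probability of projecting on
a maximally entangled state is $2/d^2$, or $1/8$ for $d=4$
\cite{bharos,ustun,gullans}. It is reached with $d-2$ ancillary photons, for
which $1/d$ is an upper bound \cite{gullans}. To our knowledge it has remained
open whether any ancilla allows a fixed interferometer to approach a complete
analysis of the basis (\ref{bell}), let alone of a general basis.

Here we prove that it does, for every basis, and that a multiport version of the
HOM interferometer suffices. The work is theoretical and assumes ideal
components.

\section{Optical set-up}

The signal occupies $m$ internal modes $\mu$; for the states (\ref{bell}),
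$m=2d$. The interferometer has $N=2^k$ ports, labelled by
$g\in\Gamma=\mathbb Z_2^k$, each carrying the same $m$ modes. It consists of $k$
layers of 50:50 beam splitters (BS), the $i$-th of which couples the ports that
differ in the $i$-th bit:
\begin{equation}
H_N:\quad a^\dagger_{g\mu}\;\longmapsto\;
\frac1{\sqrt N}\sum_{l\in\Gamma}(-1)^{g\cdot l}\,a'^{\dagger}_{l\mu}.
\label{had}
\end{equation}
The whole signal enters port $0$. An ancilla $\ket A$, independent of the
signal, enters the other ports. Each output mode ends on an on/off detector. We
shall establish the following.

\medskip\noindent\textbf{Theorem.}
\emph{Let $\psi_1,\dots,\psi_M$ be orthonormal states of the $m$ modes, and let
$\varepsilon>0$. There are a multiport $H_N$, an ancilla of bounded photon
number, and a rule assigning a label to each click pattern, such that every
$\psi_j$ receives the label $j$ with probability at least $1-\varepsilon$. If
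all the $\psi_j$ have the same definite photon number, the ancilla can be chosen
with a definite photon number too.}
\medskip

What the multiport measures directly is a permutation symmetry. By
Eq.~(\ref{had}), translating the input ports by $h$ multiplies the amplitude of
an output pattern by
\begin{equation}
(-1)^{h\cdot K},\qquad K=l_1\oplus l_2\oplus\cdots ,
\label{shift}
\end{equation}
where $l_1,l_2,\dots$ are the exit ports of the photons. For $N=2$ this is the
bunching rule observed in Ref.~\cite{source}; for its general use see
Refs.~\cite{chabaud,yamazaki}. Our task is to reduce an arbitrary measurement to
symmetries of this kind.

We make two preliminary simplifications. First, it is enough to bring the
\emph{mean} success probability over $j$ arbitrarily close to one, since a mean
error below $\varepsilon/M$ bounds each error by $\varepsilon$.

Second, we write states as wave functions of the quadratures
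$q_\mu=(a_\mu+a_\mu^\dagger)/\sqrt2$ and divide $\mathbb R^m$ into small cubes.
Their normalized indicator functions will be called \emph{cell states}. They are
orthonormal, and a measurement of the quadratures distinguishes them. Step
functions are dense, so after Gram-Schmidt orthonormalization we can replace the
$\psi_j$ by orthonormal combinations $\psi_j'$ of finitely many cell states,
with $\|\psi_j-\psi_j'\|$ as small as we wish. In any apparatus this changes
probabilities by at most $2\|\psi_j-\psi_j'\|$. Hence we may regard the signal
as a \emph{register} spanned by an even number of cell states, which has to be
measured in some other orthonormal basis.

\section{Results}

In parts a) and b) we rewrite the measurement by means of abstract controlled
gates. None of these gates survives in the apparatus, which is obtained in part
c). Part d) returns to the states (\ref{bell}).

\subsection*{a) Two-term superpositions}

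Consider a register of dimension $D=2r$ with an orthonormal basis $B$. We call a
basis $B'$ \emph{adjacent} to $B$ if the vectors of $B$ can be rephased and
labelled $\ket{s,b}$, with $s\in\mathbb Z_r$ and $b\in\{0,1\}$, so that $B'$
consists, up to phases, of
\begin{equation}
\ket{s,\pm}=\tfrac1{\sqrt2}\big(\ket{s,0}\pm\ket{s,1}\big).
\end{equation}
We wish to measure $B'$ while reading registers only in $B$.

Take $N=2^k$ such registers, indexed by $\Gamma$, with the input in register
$0$. Add a \emph{marker} of $k$ qubits, with basis $\ket\alpha$,
$\alpha\in\Gamma$. The marker and the registers $g\ne0$ start in an ancillary
state. Apply the controlled translation
\begin{equation}
S=\sum_{\alpha\in\Gamma}\ket\alpha\bra\alpha\otimes S_\alpha ,
\label{S}
\end{equation}
where $S_\alpha$ moves the content of each register $g$ to $g\oplus\alpha$. Then
read all registers in $B$, and all marker qubits in the basis
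$\ket\pm=(\ket0\pm\ket1)/\sqrt2$. We call this a \emph{translation test}. Its
ancilla will be designed so that almost every reading leaves just two possible
positions for the input, one holding $(s,0)$ and the other $(s,1)$.

We use the colouring theorem of Pippenger and Spencer in the form given by Kahn
\cite{kahn}. \emph{For every $D$ and $\eta>0$ the following holds for all
sufficiently large $\Delta$. Suppose that each edge of a hypergraph has $D$
vertices, each vertex lies in at most $\Delta$ edges, and any two vertices lie
together in at most one edge. Then the edges can be divided into at most
$(1+\eta)\Delta$ classes, each consisting of pairwise disjoint edges.}

Call the pairs $c=(s,b)$ letters. A \emph{word} $\xi$ has a letter $(s_g,b_g)$
at each position $g\in\Gamma$, and we put $s(\xi)=\sum_g s_g \bmod r$. A
\emph{punctured word} $w$ has one empty position $\alpha(w)$ and a letter $w_g$
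at every other position. It is \emph{admissible} if its values of $s$ add up to
$0 \bmod r$. Let $w[c]$ be the word obtained by filling the gap with $c$. For
admissible $w$ we have $s(w[s,b])=s$.

Form a hypergraph whose $2D^N$ vertices are the pairs $(\xi,b)$, with one edge
\begin{equation}
e_w=\big\{(w[s,b],\,b):\ s\in\mathbb Z_r,\ b\in\{0,1\}\big\}
\end{equation}
for each admissible $w$. There are $ND^{N-1}/r=2ND^{N-2}$ edges, each with $D$
vertices. The words in two vertices of $e_w$ differ exactly at $\alpha(w)$, so
they determine $w$. Hence two vertices share at most one edge. The number of
edges through $(\xi,b)$ is the number of occurrences in $\xi$ of the letter
$(s(\xi),b)$.

Fix $0<\eta<1/3$ and put $\Delta=\lfloor(1+\eta)N/D\rfloor$. Delete $e_w$ if
some letter occurs in $w$ more than $\Delta-1$ times. Every vertex then lies in
at most $\Delta$ edges. The letters of a random admissible $w$ are independent
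uniform letters conditioned on an event of probability $1/r$. By the law of
large numbers, the deleted fraction is therefore below $\eta$ for large $N$. The
largest class given by the colouring theorem is a set $\mathcal A$ of admissible
punctured words whose edges are disjoint, with
\begin{equation}
|\mathcal A|\ \ge\ \frac{(1-\eta)\,2ND^{N-2}}{(1+\eta)^2N/D}
\ \ge\ 2(1-3\eta)D^{N-1}.
\label{size}
\end{equation}
These edges leave at most $6\eta D^N$ vertices uncovered.

Call $\xi$ \emph{complete} if both $(\xi,0)$ and $(\xi,1)$ are covered, and let
$n_s$ be the number of complete words with $s(\xi)=s$. The words $w[s,0]$,
$w\in\mathcal A$, are distinct, and each incomplete one among them gives an
uncovered vertex $(w[s,0],1)$. Thus
\begin{equation}
p_s\equiv\frac{n_s}{|\mathcal A|}\ \ge\ 1-\frac{3\eta D}{1-3\eta}.
\label{ps}
\end{equation}

We now choose the ancilla
\begin{equation}
\ket{A'}=\frac1{\sqrt{|\mathcal A|}}\sum_{w\in\mathcal A}
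\ket{\alpha(w)}\bigotimes_{g\ne0}\ket{w_{g\oplus\alpha(w)}}_g ,
\end{equation}
for which
\begin{equation}
S\,\ket c_0\ket{A'}=\frac1{\sqrt{|\mathcal A|}}\sum_{w\in\mathcal A}
\ket{\alpha(w)}\,\ket{w[c]} .
\end{equation}
Suppose that the registers show a complete word $\xi$, with $s(\xi)=s$. A term
contributes only if $c=(s,b)$ for some $b$ and $e_w$ contains $(\xi,b)$. Since
the edges are disjoint, there is exactly one such term for each $b$. Let
$\alpha_b$ be its empty position. We have $\alpha_0\ne\alpha_1$, because $\xi$
has different letters at these positions. If the marker shows the string $\chi$,
with $0$ standing for $+$ and $1$ for $-$, the input is projected by
\begin{equation}
\frac{(-1)^{\chi\cdot\alpha_0}}{\sqrt{N|\mathcal A|}}
\Big(\bra{s,0}+(-1)^{\chi\cdot(\alpha_0\oplus\alpha_1)}\bra{s,1}\Big).
\end{equation}
This is proportional to $\bra{s,\pm}$, with $s$ and the sign known from
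$(\xi,\chi)$. Each sign occurs for $N/2$ values of $\chi$. Summing over complete
words, and counting the other words as failures, we obtain the measurement
operators
\begin{equation}
E_{s,\pm}=p_s\,\ket{s,\pm}\bra{s,\pm}.
\label{test}
\end{equation}

By Eq.~(\ref{ps}) we can make all $p_s\ge1-\delta$, for any $\delta>0$. Equation
(\ref{test}) is an operator identity, so it applies also to a register entangled
with others. Hence, \emph{in any scheme, a final measurement of a register in
$B'$ can be replaced by a translation test read in $B$, at a cost of at most
$\delta$ in success probability.}

\subsection*{b) Arbitrary superpositions}

We shall make finitely many such replacements. Allowing a cost $2^{-i}\delta$
for the $i$-th keeps the total below $\delta$.

A \emph{scheme of order $j$} contains data registers, one of which is the
signal, a marker with values in a group $\Gamma_0=\mathbb Z_2^{k_0}$, and $j$
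control qubits. Each data register is spanned by cell states of its own optical
modes. Everything except the signal starts in a joint ancillary state. The
circuit is
\begin{equation}
G_j\cdots G_1T,\qquad
T=\sum_{\alpha\in\Gamma_0}\ket\alpha\bra\alpha\otimes P_\alpha .
\label{scheme}
\end{equation}
Here the $P_\alpha$ permute identical data registers and obey
$P_\alpha P_{\alpha'}=P_{\alpha\oplus\alpha'}$, and each $P_\alpha$ with
$\alpha\ne0$ moves the signal register. The gate $G_i$ applies an operator $F_i$
to the data when the $i$-th control is $1$, where $F_i$ permutes the products of
cell states and $F_i^2=1$. At the end the data are read in the cell basis, and
the marker and controls in the basis $\ket\pm$.

\medskip\noindent\emph{Every basis is reached by a scheme of finite order.}
There is a chain $B_0,\dots,B_t$ from the cell basis to the desired basis in
which each member is adjacent to the preceding one. Indeed, every unitary is a
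product of unitaries acting on two basis vectors \cite{reck}. Each of these has
the form $Z_1H_2Z_2H_2Z_3$, with diagonal $Z_i$ and the $2\times2$ Hadamard
matrix $H_2$. The remaining vectors are paired arbitrarily, and on them the two
factors $H_2$ cancel.

Replace the measurement in $B_t$ by a translation test read in $B_{t-1}$.
Replace each of the resulting measurements in $B_{t-1}$ by its own test read in
$B_{t-2}$, and so on. After $t$ rounds all registers are read in the cell basis.
Each operator (\ref{S}) is a product of gates, one for each of its marker
qubits, which exchange registers in pairs. Regarding all these qubits as
controls, we have a scheme (\ref{scheme}) with trivial $\Gamma_0$.

\medskip\noindent\emph{The order can be lowered by one.}
In a scheme of order $j\ge1$, regard the data together with the $j$-th control
as one large register $R$. Applying $G_j$ and then reading $R$ amounts to
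measuring it in the basis
\begin{equation}
\tfrac1{\sqrt2}\big(\ket y\ket0\pm F_j\ket y\ket1\big),
\end{equation}
where $\ket y$ runs over the products of cell states. This basis is adjacent to
the product basis $\ket y\ket b$. We replace its measurement by a translation
test on $N$ copies of $R$, with a new marker $\Gamma$, an operator $S$ and an
ancilla $A'$. The copies of the $j$-th control are now read in the basis
$\ket0,\ket1$. We therefore turn them into data registers, each made of two cell
states of one new mode.

The rest of the old circuit, $V=G_{j-1}\cdots G_1T$, has the form
$\sum_z\ket z\bra z\otimes V_z$. Here $z$ lists the values of the old marker and
of the other controls, and $V_z$ acts on copy $0$ of $R$. Define
\begin{equation}
\widetilde V=\sum_z\ket z\bra z\otimes V_z^{\otimes N},\qquad
W=\sum_z\ket z\bra z\otimes1\otimes V_z^{\otimes(N-1)} ,
\end{equation}
so that $V=\widetilde VW^\dagger$. The operator $\widetilde V$ treats all copies
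alike, and so commutes with $S$. The operator $W$ does not act on the signal.
With $A$ the old ancilla, it follows that
\begin{equation}
SV\,(\psi\otimes A\otimes A')
=\widetilde VS\,\big(\psi\otimes W^\dagger(A\otimes A')\big)
\label{commute}
\end{equation}
for every signal $\psi$. The device of applying an operation to all ports, so
that it commutes with the choice of port, is borrowed from port-based
teleportation \cite{pbt}.

We take $W^\dagger(A\otimes A')$ as the new ancilla. The new circuit is
$\widetilde G_{j-1}\cdots\widetilde G_1(\widetilde TS)$, where $\widetilde G_i$
applies $F_i^{\otimes N}$ under the same single control as before. The factor
$\widetilde TS$ applies $P_\alpha^{\otimes N}S_{\alpha'}$ under the control of
$(\alpha,\alpha')\in\Gamma_0\times\Gamma$. These permutations obey the group law
of $\Gamma_0\times\Gamma$, and each with $(\alpha,\alpha')\ne0$ moves the signal
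register. This is a scheme of order $j-1$.

Hence \emph{every basis can be measured, with success probability arbitrarily
close to one, by a scheme of order zero.} Only the commuting permutations in $T$
are left.

\subsection*{c) Interferometric read-out}

Consider a scheme of order zero, and now write $\Gamma$ for its marker group and
$N=|\Gamma|$. The $P_\alpha$ act on the modes by commuting real symmetric
matrices. A real orthogonal change of modes therefore gives modes $a_\lambda$ on
which $P_\alpha$ acts by signs $\sigma_\lambda(\alpha)=\pm1$, with
$\sigma_\lambda(\alpha\oplus\alpha')
=\sigma_\lambda(\alpha)\sigma_\lambda(\alpha')$. The orbit of the signal register
consists of $N$ registers on which $\Gamma$ acts by translation, and there we
choose $H_N$ as the change of modes. The other registers are treated separately.

The quadratures $q_\lambda$ determine the original quadratures, and hence the
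cells. The scheme is thus a joint measurement, on its initial state, of
\begin{equation}
Q_\lambda=T^\dagger q_\lambda T
=\sum_\alpha\ket\alpha\bra\alpha\otimes\sigma_\lambda(\alpha)q_\lambda ,
\qquad T^\dagger X_iT=X_i\otimes P_{e_i},
\label{obs}
\end{equation}
where $X_i$ flips the $i$-th marker qubit and $e_i$ is the $i$-th unit string.

Give each mode $\lambda$ a local oscillator $o_\lambda$, and encode the marker
in the signs of their coherent amplitudes:
\begin{equation}
J_\beta\ket\alpha=\bigotimes_\lambda\ket{\sigma_\lambda(\alpha)\beta},
\qquad\beta>0 .
\end{equation}
This changes only the ancilla. Different values of $\alpha$ have different sign
patterns, so $J_\beta^\dagger J_\beta\to1$ as $\beta\to\infty$. Mix each mode
with its oscillator on a BS and, for the moment, count the photons
$n_\lambda^\pm$ at the two outputs. The counts give both
\begin{equation}
Y_\lambda=\frac{n^+_\lambda-n^-_\lambda}{\sqrt2\,\beta}
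=\frac{a_\lambda^\dagger o_\lambda+o_\lambda^\dagger a_\lambda}{\sqrt2\,\beta}
\quad\text{and}\quad
\Pi_i=\prod_{\lambda:\ \sigma_\lambda(e_i)=-1}(-1)^{n^+_\lambda+n^-_\lambda}.
\end{equation}
This combines homodyne detection with the parity reading used in Bell
measurements on coherent states \cite{cat}. Photon parity reverses the amplitude
of a mode, so that, exactly,
\begin{equation}
\Pi_iJ_\beta=J_\beta\,(X_i\otimes P_{e_i}).
\label{par}
\end{equation}

To find the limit of $Y_\lambda$, take one mode in a coherent state $\ket\gamma$
and put $\tau=t/(\sqrt2\beta)$ for real $t$. Then
\begin{equation}
e^{itY}\ket\gamma\ket{\sigma\beta}
=\ket{\gamma\cos\tau+i\sigma\beta\sin\tau}\,
\ket{\sigma\beta\cos\tau+i\gamma\sin\tau}.
\end{equation}
As $\beta\to\infty$ the first factor tends to $\ket{\gamma+i\sigma t/\sqrt2}$.
The overlap of the second with $\ket{\sigma\beta}$ tends to the phase
$\exp(i\sigma t\,\mathrm{Re}\,\gamma/\sqrt2)$. The product of that state and
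that phase is precisely $e^{i\sigma tq}\ket\gamma$. Products of coherent states
span a dense subspace, and the operators involved are uniformly bounded. So for
every state $\Psi$ of marker and data, and every real vector $\mathbf t$,
\begin{equation}
\lim_{\beta\to\infty}\big\|\big(e^{i\mathbf t\cdot\mathbf Y}J_\beta
-J_\beta\,e^{i\mathbf t\cdot\mathbf Q}\big)\Psi\big\|=0 .
\label{hom}
\end{equation}
By Eqs.~(\ref{par}) and (\ref{hom}), the joint characteristic function of the
$Y_\lambda$ and $\Pi_i$ converges to that of the observables (\ref{obs}).
L\'evy's continuity theorem gives weak convergence of the distributions. The
limiting quadratures have a probability density, so cell boundaries have
probability zero. The success probability of the optical apparatus therefore
converges to that of the scheme. We fix a sufficiently large $\beta$.

It remains to bring the apparatus to the form of Section 2. The oscillators
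belonging to the orbit of the signal can be regarded as the outputs of a second
multiport $H_N$, fed with a suitable state. The two multiports and the last BS
layer then form $H_{2N}$.

The modes outside this orbit, and their oscillators, never meet the signal.
Their counts are distributed independently of it, and each result leaves a pure
ancillary state at the ports of $H_{2N}$. The mean success probability is an
average over these results, so at least one of them does as well as the average.
We keep its ancilla and its decision rule, and discard those modes.

Truncating the ancilla at a large photon number costs arbitrarily little. If the
$\psi_j$ have a common definite photon number, different number components of
the ancilla do not interfere in the counts, and we keep the best one. Finally,
split every output equally among $L$ on/off detectors, with $L$ a power of two.
The result is the multiport $H_{2NL}$ with vacuum in the new ports. With $n$
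photons in all, two reach the same detector with probability at most $n^2/(2L)$.
For large $L$ the clicks therefore reproduce the counts with probability close
to one. This proves the theorem.

\medskip
The theorem extends to \emph{any generalized measurement with finitely many
outcomes on a finite-dimensional space of optical states}. By Naimark's theorem,
such a measurement is obtained by grouping the outcomes of a measurement in an
orthonormal basis $\psi_j$ of a larger finite-dimensional space. That space fits
in the Fock space of the same $m$ modes. Let $E_j$ be the measurement operators
of our apparatus, compressed to it. As $\varepsilon\to0$ their diagonal entries
tend to those of $\ket{\psi_j}\bra{\psi_j}$, and positivity forces the other
entries to zero. Thus $E_j\to\ket{\psi_j}\bra{\psi_j}$ in norm. In particular
the approximation holds for signals entangled with other systems, as
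teleportation and swapping require.

\subsection*{d) Hyper-entanglement}

Apply the theorem to the basis (\ref{bell}). For any number of degrees of
freedom and any $\varepsilon>0$, a fixed multiport gives
\begin{equation}
\Pr\big(\text{answer }(u,v)\ \big|\ \Xi_{uv}\big)\ \ge\ 1-\varepsilon
\qquad\text{for all $d^2$ states.}
\label{main}
\end{equation}
For polarization and momentum, all four bits are read from one pair. For
comparison, without ancillary photons each outcome projects on a vector of
Schmidt rank at most two \cite{cals}. Its squared overlap with any $\Xi_{uv}$ is
at most $2/d$ times its squared norm, so even the best guess is right with mean
probability at most $2/d$.

The multiport never mixes different internal modes. The two photons may
therefore be analyzed in distant laboratories which share the ancilla and later
compare their clicks. This realizes Vaidman's instantaneous nonlocal
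measurements \cite{vaidman} with passive optics alone.

It is instructive to see how far one gets with the teleportation method of
Knill, Laflamme and Milburn \cite{klm}, applied to each mode with the cascade
of Ref.~\cite{grice}. Number the ports $0,\dots,N-1$ in binary, with $N\ge2$.
For $0\le j<N$, let $\ket{I_j}_\mu$ have one photon of mode $\mu$ in each port
of the set
\begin{equation}
I_j=\{g\oplus j:\ 0\le g<j\},
\end{equation}
which does not contain port $0$. For $1\le n<N$, the set $\{0\}\cup I_{n-1}$ is
the translate of $I_n$ by $n\oplus(n-1)$. By Eq.~(\ref{shift}), the inputs
$\ket0\ket{I_n}$ and $\ket1\ket{I_{n-1}}$ give any output pattern with
amplitudes $f$ and $\kappa f$, where the sign $\kappa$ is known from the
pattern. The two inputs are orthogonal, so the two signs have equal total weight
under $|f|^2$.

Let $x_\mu$ be the bit string labelling mode $\mu$ of either photon, and take
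\begin{equation}
\ket A=\sqrt{\frac{d}{N^{2d}}}\ \sum_{(j_\mu)}\ \bigotimes_{\mu}\ket{I_{j_\mu}}_\mu ,
\label{explicit}
\end{equation}
where the sum is restricted by $\sum_\mu j_\mu x_\mu=0$ in $\mathbb Z_2^\nu$.
This state has $d(N-1)$ photons on average. Use photon counters, and suppose
that the total count $n_\mu$ of every internal mode lies between $1$ and $N-1$.
Then $\ket x_1\ket{x'}_2$ contributes exactly when $x\oplus x'$ equals
$u=\sum_\mu n_\mu x_\mu$, and the pair is projected by
\begin{equation}
\sqrt{\frac{d}{N^{2d}}}\ \Big(\prod_\mu f_\mu\Big)
\sum_x\kappa_{1,x}\,\kappa_{2,x\oplus u}\ \bra x_1\bra{x\oplus u}_2 .
\label{signs}
\end{equation}
For equiprobable inputs (\ref{bell}), each of these $(N-1)^{2d}$ lists of counts
has probability $N^{-2d}$. The pair is thus projected on a known maximally
entangled state with probability $(1-1/N)^{2d}$. The $d$ signs in
Eq.~(\ref{signs}) are independent and uniform, and only $2d$ of their $2^d$
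values have the form $\pm(-1)^{v\cdot x}$. Hence the input is identified
\emph{without error} with mean probability
\begin{equation}
P_0=\frac{2d}{2^d}\Big(1-\frac1N\Big)^{2d}.
\label{p0}
\end{equation}
For $d=4$ this is $0.17$ at $N=8$, and it tends to $1/2$. It exceeds the value
$1/8$ of Refs.~\cite{bharos,ustun}, though with many more photons. The remaining
sign patterns have squared overlap $1/4$ with each of four Bell states, so
guessing raises the limit only to $5/8$. Feed-forward would correct these random
signs. Equation (\ref{main}) shows that a different ancilla makes the correction
unnecessary.

The general construction has two limitations. First, each lowering of the order
in part b) exponentiates the dimension of the data, so the apparatus grows at
least as an iterated exponential. The preparation of its ancilla, although it
does not involve the signal, is far beyond experiment. Second, the approximation
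by cell states and the finite oscillators cause errors which are arbitrarily
small but are not flagged by the detectors. We have not shown that the
probability of strictly error-free identification can approach one.

\section{Conclusion}

A fixed cascade of balanced beam splitters with on/off detectors can analyze a
complete basis of hyper-entangled two-photon states with arbitrarily small
error. It can likewise approximate every measurement on a finite-dimensional
space of optical states, the choice being made by the ancilla and by the reading
of the clicks. Feed-forward, which earlier general schemes relied on, is
therefore not necessary for optical measurements once arbitrary ancillas are
allowed. It remains to find the smallest ancilla for a given error, and to
decide whether the error-free probability $1/2$ obtained for polarization and
momentum can be raised towards one.

\end{document}
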